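\documentclass[oneside,a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bbm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title{Singular points of large random spectrahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the random spectrahedra of Breiding, Kozhasov and Lerario, which are defined by independent $n\times n$ matrices from the Gaussian Orthogonal Ensemble. In dimension three we prove that the average number of singular points on the boundary equals $\frac43(2n-1-\E\lmin^2)$, where $\lmin$ is the smallest eigenvalue of one such matrix. This average grows like $3.217\ldots\,n^{1/3}$, and the constant is a multiple of the mean of the Tracy--Widom distribution. We extend the formula and the asymptotics to points of any corank. Moreover, we prove laws of large numbers for these counts, for the number of singular points on the symmetroid surface, and for the volume of each corank stratum in every fixed dimension.
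\end{abstract}
\maketitle

\section{Introduction}
A \emph{spectrahedron} consists of the positive semidefinite members of an affine-linear family of real symmetric $n\times n$ matrices. Its boundary is stratified by corank, and the points of corank at least two are called \emph{singular}. They matter in semidefinite programming, because their normal cones are large and so they tend to attract optimal solutions.

This article determines how many singular points a random spectrahedron has. The question comes from Breiding, Kozhasov and Lerario \cite{BKL}. They expressed the average number in dimension three as the volume of a set of matrices and evaluated it for $n=4$. They expected the boundary to carry a vanishing fraction of the singular points of the surrounding surface, and left the order of growth open. We give a formula for all $n$, find the asymptotics, and show that a typical spectrahedron is close to the average one. For the rank of solutions of random semidefinite programs in a different model, see \cite{AB}.

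\subsection{The probabilistic model}
Let $Q_1,\dots,Q_\ell$ be independent $\mathrm{GOE}(n)$ matrices, that is, standard Gaussian vectors in $\Sym(n,\R)$ with the Frobenius inner product. Put $Q(x)=x_1Q_1+\dots+x_\ell Q_\ell$. The (spherical) spectrahedron of \cite{BKL} is
$$\sS_{\ell,n}=\big\{(x_0,x)\in S^\ell \;\big|\; x_0\one+(2n\ell)^{-1/2}Q(x)\text{ is positive semidefinite}\big\}.$$
The \emph{symmetroid} $\Sigma_{\ell,n}\subset S^\ell$ is the set where this matrix is singular. Let $\sS^{(k)}_{\ell,n}\subset\sS_{\ell,n}$ be the set where it has corank $k$, and write
$$\ell_k=\tbinom{k+1}{2}.$$
Almost surely $\sS^{(k)}_{\ell,n}$ is empty or a manifold of dimension $\ell-\ell_k$ \cite[Proposition 5.1]{BKL}. For $\ell=\ell_k$ it is a finite set, and we call its cardinality $\sigma_{n,k}$. Thus $\sigma_{n,1}=2$, and $\sigma_n:=\sigma_{n,2}$ counts the singular points on $\partial\sS_{3,n}$. The number of singular points of $\Sigma_{3,n}$, which almost surely are its points of corank two, is denoted by $\rho_n$.

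Let $\Delta_1$ be the set of symmetric matrices of unit norm whose two smallest eigenvalues agree. By \cite[Theorem 1.3]{BKL} and \cite[Theorem 1.1]{BKL2},
\begin{equation}\label{known}
\E\sigma_n=2\,\frac{|\Delta_1|}{|S^{\ell_n-3}|}\qquad\text{and}\qquad \E\rho_n=n(n-1).
\end{equation}
As far as we know, no asymptotics for $\E\sigma_n$ and no concentration result for $\sigma_n$ or $\rho_n$ have been published.

\subsection{Main results}
Let $\lmin$ be the smallest eigenvalue of a $\mathrm{GOE}(n)$ matrix. Let $\zeta$ have the GOE Tracy--Widom distribution; its mean is $\mu=-1.20653\ldots$ \cite{Bor}.

\begin{thm}[The average number of singular points]\label{main1}\
\begin{enumerate}
\item For every $n\ge2$ we have $\E\sigma_n=\frac43\big(2n-1-\E\lmin^2\big)$.
\item As $n\to\infty$ we have $\E\sigma_n\sim\frac83|\mu|\,n^{1/3}=3.217\ldots\,n^{1/3}$.
\end{enumerate}
\end{thm}

By \eqref{known} this also gives the volume of $\Delta_1$. Moreover, $\E\sigma_n/\E\rho_n$ tends to zero, as expected in \cite{BKL}, at the exact rate $n^{-5/3}$.

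For higher coranks we need some differential operators. Fix $k\ge1$ and put $b_p=p(k+1-p)$. Start from $D_0=\widehat D_0=1$, with terms of negative index equal to zero, and define
\begin{align}
D_{p+1}&=-\partial_u D_p+b_p(2n-2k+4p-3-u^2)D_{p-1}-4b_pb_{p-1}\,uD_{p-2},\label{D}\\
\widehat D_{p+1}&=\partial_s\widehat D_p-b_p\,s\,\widehat D_{p-1}+2b_pb_{p-1}\widehat D_{p-2}.\label{Dhat}
\end{align}
We set
$$\cL_k=\frac{D_{k+1}}{k!\,(2k+1)!!},\qquad \widehat\cL_k=\frac{\widehat D_{k+1}}{k!\,(2k+1)!!},\qquad \gamma_k=\sqrt{\frac{2k}{\pi}}\;2^{k/2}\prod_{j=1}^k\Gamma\Big(\frac j2\Big).$$
A star denotes the formal adjoint, which maps polynomials to polynomials.

\begin{thm}[The average number of points of corank $k$]\label{main2}\
\begin{enumerate}
\item For $n\ge k\ge1$ we have $\E\sigma_{n,k}=\gamma_k\,\E\big[(\cL_1^*\cdots\cL_{k-1}^*1)(\lmin)\big]$.
\item For fixed $k$ we have $\E\sigma_{n,k}\sim c_k\,n^{(\ell_k-1)/6}$, where
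$$c_k=2^{(\ell_k-1)/2}\,\gamma_k\,\E\big[(\widehat\cL_1^*\cdots\widehat\cL_{k-1}^*1)(\zeta)\big]>0.$$
\end{enumerate}
\end{thm}

For example, $c_1=2$, $c_2=\frac83|\mu|$ and $c_3=\frac89\sqrt{6\pi}\,|\mu|$. The next theorem passes from averages to typical values, for both quantities in \eqref{known}.

\begin{thm}[Law of large numbers]\label{main3}
The following limits hold in $L^1$, and hence in probability, as $n\to\infty$.
\begin{enumerate}
\item $n^{-(\ell_k-1)/6}\sigma_{n,k}\to c_k$ for every fixed $k$. In particular, $n^{-1/3}\sigma_n\to\frac83|\mu|$.
\item $n^{-2}\rho_n\to1$.
\end{enumerate}
\end{thm}

Finally, we treat all the strata in all dimensions. Here $|\cdot|$ is the Riemannian volume of dimension $\ell-\ell_k$.

\begin{thm}[Volume of the strata]\label{main4}
Fix $k\ge1$ and $\ell\ge\ell_k$. As $n\to\infty$,
$$\frac{1}{n^{(\ell_k-1)/6}}\,\frac{|\sS^{(k)}_{\ell,n}|}{|S^{\ell-\ell_k}|}\;\longrightarrow\;\frac{c_k}{2}\Big(\frac{\ell}{\ell+1}\Big)^{(\ell-\ell_k)/2}\qquad\text{in }L^1.$$
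\end{thm}

\begin{rem}
For $k=1$ the relative volume of the boundary tends to $(\ell/(\ell+1))^{(\ell-1)/2}$. This corrects \cite[Theorem 1.2]{BKL}, whose formula gives the limit $(\ell/(\ell+1))^{1/2}$. The proof there takes the coordinate $x_0$ of a uniform point of $S^\ell$ to be uniform on $[-1,1]$. That holds only for $\ell=2$, where the two limits agree.
\end{rem}

We do not determine the order of $\Var\sigma_n$ or a limit law for the fluctuations.

Several ideas in the proofs are borrowed. Counting eigenvalue crossings by a Kac--Rice argument goes back to Wilkinson and Austin \cite{WA}; see \cite{SKWGG} for recent work. It relates our problem to small gaps at the spectral edge, studied by Perret and Schehr \cite{PS}, who found the leading coefficient for complex Hermitian matrices. Our recursion uses Aomoto's method of integration by parts in Selberg integrals \cite{Ao}. Related recurrences for eigenvalue distributions appear in \cite{FK}, and \eqref{Dhat} resembles the equation of Bloemendal and Vir\'ag \cite{BV}. The law of large numbers rests on a noise sensitivity criterion in the spirit of \cite{BKS,Ch}. We prove it by expanding in orthogonal invariants, as is done in \cite{KMW}.

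\subsection{Notation}
Eigenvalues are ordered increasingly. The operator, Frobenius and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_*$. Throughout,
$$d=\ell_k-1,\qquad m=n-k,\qquad \kappa=\sqrt2\,n^{1/6}.$$
Constants $C$ may depend on $k$ and $\ell$, but never on $n$. For a measure $\nu$ we write $\nu(f)=\int f\dd\nu$.

\subsection{Organization of the article}
Section \ref{sec:edge} collects known facts about the GOE. Section \ref{sec:cluster} studies clusters of eigenvalues, and Section \ref{sec:count} approximates the number of points of corank $k$ by an integral. The main theorems are proved in Sections \ref{sec:mean}--\ref{sec:vol}.

\section{The smallest eigenvalues of a GOE matrix}\label{sec:edge}
The ordered eigenvalues of $Q\sim\mathrm{GOE}(n)$ have the density \cite{Me}
\begin{equation}\label{density}
\frac1{Z_n}e^{-|\lambda|^2/2}\prod_{i<j}(\lambda_j-\lambda_i),\qquad Z_n=2^{n/2}\prod_{j=1}^n\Gamma\Big(\frac j2\Big).
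\end{equation}

\begin{prop}\label{edge}\
\begin{enumerate}
\item The variable $-\kappa(\lmin+\sqrt{2n})$ converges to $\zeta$ in distribution and with all moments.
\item For fixed $k$, the variables $\kappa(\lambda_k-\lambda_1)$ are tight.
\item $\mathbb P\{\|Q\|\ge\sqrt{2n}+t\}\le2e^{-t^2/2}$ for $t\ge0$. In particular, $\E\|Q\|^2\le Cn$.
\end{enumerate}
\end{prop}

The limit in (1) is due to Tracy and Widom \cite{TW}, and the moments are bounded by the inequalities of Ledoux and Rider \cite{LR}. Part (2) follows from the joint convergence of the $k$ extreme eigenvalues \cite[Theorem 1.1]{RRV}. Part (3) is \cite[Theorem II.11]{DS}.

\section{Clusters of eigenvalues}\label{sec:cluster}
A \emph{window} is a set $I=\{i_0+1,\dots,i_0+k\}\subset\{1,\dots,n\}$. For a symmetric matrix we put
$$u=\frac1k\sum_{i\in I}\lambda_i,\qquad \psi^2=\sum_{i\in I}(\lambda_i-u)^2,\qquad y_j=\lambda_j-u\ \ (j\notin I),\qquad T=\sum_{j\notin I}y_j^{-2}.$$
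So $\psi$ measures the spread of the cluster, and $T\in[0,\infty]$ measures how close the other eigenvalues come to it. Let $\mathcal C_I\subset\R^m$ be the set of increasing vectors $y$ with $i_0$ negative and $m-i_0$ positive entries. On $\R\times\mathcal C_I$ define, for $a>0$,
$$w_a(u,y)=\frac1{Z_n}e^{-ku^2/2}\prod_j|y_j|^ae^{-(y_j+u)^2/2}\prod_{j<j'}(y_{j'}-y_j),\qquad \nu_I=\gamma_k\,w_k\dd u\dd y.$$

\subsection{The density of a cluster}
Let $B=O\,\mathrm{diag}(\lambda_i-u)_{i\in I}\,O^T$, where $O\in O(k)$ is Haar distributed and independent of $Q\sim\mathrm{GOE}(n)$. Then $B$ lies in the $d$-dimensional space of traceless symmetric $k\times k$ matrices, and $\|B\|_F=\psi$.

\begin{lemma}\label{dom}
Let $k\ge2$. The joint density of $(B,u,y)$ is at most $\frac12(2\pi)^{-d/2}\gamma_kw_k(u,y)$, and it converges to this value as $B\to0$.
\end{lemma}
\begin{proof}
We use \eqref{density} in size $n$ and in size $k$. The volume element of $\Sym(k,\R)$ at $B+u\one$ is $\sqrt k\dd u\dd B$. Hence the density equals
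$$\frac{\sqrt k\,Z_k}{(2\pi)^{\ell_k/2}Z_n}\,e^{-\|B\|_F^2/2-ku^2/2}\prod_j|\det(y_j\one-B)|\,e^{-(y_j+u)^2/2}\prod_{j<j'}(y_{j'}-y_j)$$
when $y\in\mathcal C_I$ and no $y_j$ lies in the convex hull of the spectrum of $B$. Otherwise it vanishes. The distances from such a $y_j$ to the eigenvalues of $B$ have arithmetic mean $|y_j|$. Therefore $|\det(y_j\one-B)|\le|y_j|^k$. Since $\gamma_k=\sqrt{2k/\pi}\,Z_k$, both claims follow.
\end{proof}

\subsection{A recursion over the size of the cluster}
For $I=\{1,\dots,k\}$ let $h_k(u)=\int_{\mathcal C_I}w_k(u,y)\dd y$. Then $h_1$ is the density of $\lmin$.

\begin{prop}\label{rec}\
\begin{enumerate}
\item For $1\le k<n$ we have $h_{k+1}=\cL_kh_k$.
\item For $k\ge2$ and every window $I$ we have $\nu_I(T)\le\frac12\nu_I(2n-u^2)$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix a window. Let $X=\sum_j\xi_j^2/y_j$, with independent standard normal $\xi_j$. Write
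$$\Phi(t)=\prod_j(1-t/y_j)^{-1/2}=\sum_{p\ge0}g_pt^p,\qquad R(t)=\sum_j\frac1{y_j-t}.$$
Then $g_p$ is a polynomial of degree $p$ in the $1/y_j$, and $\E_\xi X^p=2^pp!\,g_p$. With $\partial_j=\partial/\partial y_j$ we have
$$\Phi'=\tfrac12R\Phi,\qquad \Phi''=\big(\tfrac12R'+\tfrac14R^2\big)\Phi,\qquad \partial_j\Phi=\tfrac12\Big(\frac1{y_j}-\frac1{y_j-t}\Big)\Phi.$$
For $p<a+1$ put $G_p(u)=\int_{\mathcal C_I}g_pw_a\dd y$, and let $G_{-1}=0$. These are Schwartz functions, because the exponent in $w_a$ is a negative definite quadratic form in $(u,y)$.

Now let $0\le p<a$, and put $K_p=\int R(0)g_pw_a\dd y$. The product of $w_a$ with a polynomial of degree at most $p$ in the $1/y_j$ vanishes on $\partial\mathcal C_I$ and has integrable first derivatives. So the next two integrations by parts have no boundary terms.

First, $\partial_uw_a=\sum_j\partial_jw_a-(ku+aR(0))w_a$ and $\sum_j\partial_jg_p=\frac12R(0)g_p-(p+1)g_{p+1}$. This gives
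\begin{equation}\label{ibp1}
G_p'=-kuG_p+(p+1)G_{p+1}-(a+\tfrac12)K_p.
\end{equation}
Second, $\partial_j\log w_a=a/y_j-(y_j+u)+\sum_{j'\ne j}(y_j-y_{j'})^{-1}$, and therefore
\begin{align*}
\frac1{w_a}\sum_j\partial_j\Big(\frac{\Phi\,w_a}{y_j-t}\Big)
&=\Big(-\tfrac32R'+(a+\tfrac12)\frac{R-R(0)}t-m-(t+u)R-\tfrac12(R^2-R')\Big)\Phi\\
&=-2\Phi''+(a+\tfrac12)\frac{2\Phi'-R(0)\Phi}{t}-m\Phi-2(t+u)\Phi'.
\end{align*}
We take the coefficient of $t^{p-1}$ and integrate it against $w_a$:
\begin{equation}\label{ibp2}
(a+\tfrac12)K_p=(p+1)(2a+1-2p)G_{p+1}-2puG_p-(m+2p-2)G_{p-1}.
\end{equation}
Eliminating $K_p$ from \eqref{ibp1} and \eqref{ibp2} yields
$$G_p'=-2(p+1)(a-p)G_{p+1}+(2p-k)uG_p+(m+2p-2)G_{p-1}.$$
Write $\langle\,\cdot\,\rangle=\int\E_\xi(\,\cdot\,)\,w_a\dd y$. By linearity, the last identity says that for polynomials $\varphi$ of degree less than $a$,
$$\partial_u\langle\varphi(X)\rangle=\big\langle(X^2+2uX+2m)\varphi'(X)+4X\varphi''(X)-(aX+ku)\varphi(X)\big\rangle.$$
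Apply this to $M_p=\langle(X+u)^p\rangle$. The explicit dependence on $u$ adds the term $pM_{p-1}$, and we get, for $0\le p<a$,
\begin{equation}\label{M}
(a-p)M_{p+1}=-M_p'+(a-k)uM_p+p(2m+4p-3-u^2)M_{p-1}-4p(p-1)uM_{p-2}.
\end{equation}
For $a=k$, comparison with \eqref{D} shows by induction that
\begin{equation}\label{DM}
D_pM_0=\frac{k!}{(k-p)!}M_p\qquad(0\le p\le k).
\end{equation}

To prove (2), note that $\E_\xi(X+u)^2\ge\Var_\xi X=2T$. Integrating \eqref{DM} with $p=2$ over $u$ gives $2(k-1)\nu_I(T)\le\nu_I(2n-2k+1-u^2)$, which implies the claim.

To prove (1), take $I=\{1,\dots,k\}$ and $p=k$ in \eqref{M}, and let $a\downarrow k$. By dominated convergence and \eqref{DM}, the right-hand side tends to $D_{k+1}h_k/k!$. On the left, $\E_\xi(X+u)^{k+1}$ equals $(2k+1)!!\sum_jy_j^{-k-1}$ plus monomials of degree at most $k$ in each $1/y_j$. The integrals of these monomials stay bounded, so the factor $a-k$ removes them. By symmetrization,
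$$(a-k)\int_{\mathcal C_I}\sum_jy_j^{-k-1}w_a\dd y=\frac{a-k}{(m-1)!}\int_{(0,\infty)^m}y_1^{-k-1}|w_a|\dd y.$$
The measure $(a-k)y_1^{a-k-1}\dd y_1$ tends to the point mass at $0$. At $y_1=0$ the Gaussian factor of $y_1$ is $e^{-u^2/2}$, and the Vandermonde product raises the exponent of every other $y_j$ from $k$ to $k+1$. So the limit is $h_{k+1}(u)$, and $(2k+1)!!\,h_{k+1}=D_{k+1}h_k/k!$.
\end{proof}

\section{A local formula for the number of points of corank $k$}\label{sec:count}
In this section $k\ge2$ and $\ell=\ell_k=d+1$. We fix a window $I$ and regard $u,\psi,T$ as functions of $x\in S^d$ through $Q(x)$. Let $N_I$ be the number of zeros of $\psi$. A zero $x$ corresponds to the point of $\Sigma_{\ell,n}$ on the ray through $(-u(x)/\sqrt{2n\ell},\,x)$. Almost surely no point has corank greater than $k$, so
$$\sigma_{n,k}=N_{\{1,\dots,k\}},\qquad\text{and, for $k=2$,}\qquad\rho_n=\sum_IN_I.$$

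Consider the open set where the eigenvalues in $I$ are separated from the others, and let $P(x)$ be their spectral projection. The spaces
$$\cE_x=\{M\in\Sym(n,\R)\mid M=PMP,\ \tr M=0\}$$
form a Euclidean vector bundle of rank $d$. Let $\Pi$ be the orthogonal projection onto $\cE_x$. The covariant derivative $\nabla$ is the ordinary derivative followed by $\Pi$. The section $\Psi=\Pi Q(x)$ has norm $\psi$. Since $P(\partial_vP)P=0$ and $P$ commutes with $Q(x)$, its derivative is
$$A(v):=\nabla_v\Psi=\Pi Q(v),\qquad v\in T_xS^d.$$
For an orthonormal basis of $T_xS^d$, the matrices $Q(v)$ are independent GOE matrices, independent of $Q(x)$. Hence, given $Q(x)$, the map $A$ has the law of a $d\times d$ matrix $G$ with independent standard normal entries.

The proof of \cite[Proposition 5.1]{BKL} shows that the family defining $\Sigma_{\ell,n}$ is almost surely transversal to all corank strata. At a zero of $\psi$ this means that $A$ is invertible.

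We now choose cutoffs. Fix a smooth nonincreasing $\chi_0$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty]$. Fix a smooth radial probability density $\omega$ supported in the unit ball of $\R^d$. We also view $\omega$ as a function of the radius. For $L,\tau\ge1$ and $0<r\le1/(4\tau)$ put
\begin{gather*}
\chi=\chi_0(T/\tau^2),\qquad\omega_r(t)=r^{-d}\omega(t/r),\qquad \theta(A)=\chi_0\big((\|A\|_F^2+\|A^{-1}\|_F^2)/L\big),\\
J(A)=\theta(A)|\det A|,\qquad\beta_L=\E J(G)/\E|\det G|.
\end{gather*}
Here $\theta=0$ on singular maps, and $\beta_L\uparrow1$ as $L\to\infty$. Define
$$F_I=\int_{S^d}\chi\,\omega_r(\psi)J(A)\dd x,\qquad \widetilde F_I=\int_{S^d}\omega_r(\psi)J(A)\dd x.$$

\begin{prop}\label{count}\
\begin{enumerate}
\item $\E N_I=\nu_I(1)$.
\item There is a constant $C_L$, depending only on $k$ and $L$, such that $F=F_I$ and $F=\widetilde F_I$ both satisfy
$$\E|N_I-F|\le(1-\beta_L+C_Lr\tau)\,\nu_I(1)+2\tau^{-2}\nu_I(T).$$
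\end{enumerate}
\end{prop}
\begin{proof}
On the compact set $\{\psi\le r,\ T\le2\tau^2\}$ we have $|y_j|\ge2\psi$. Hence
\begin{equation}\label{sep}
|\lambda_j-\lambda_i|\ge|y_j|/2\qquad(i\in I,\ j\notin I),
\end{equation}
and the bundle is defined near this set. Let $\phi(t)=|S^{d-1}|^{-1}t^{-d}\int_{|z|>t}\omega_r(|z|)\dd z$. Then $\phi$ vanishes for $t\ge r$, and $t\phi'+d\cdot\phi=-\omega_r$. Away from the zeros of $\psi$ consider the smooth vector field
$$W=\chi\,\phi(\psi)\,J(A)\,A^{-1}\Psi.$$
In its divergence, the terms in which $\Psi$ or $\psi$ is differentiated add up to $\chi J(A)(d\cdot\phi+\psi\phi')$. The map $A\mapsto J(A)A^{-1}$ is smooth and compactly supported. Therefore
\begin{equation}\label{div}
\operatorname{div}W=-\chi\,\omega_r(\psi)J(A)+\mathcal R,\qquad|\mathcal R|\le C_L\,\psi^{1-d}\mathbf 1_{\{\psi\le r\}}\big(|\nabla\chi|+\chi|\nabla A|\big).
\end{equation}
In normal coordinates $z$ at a zero of $\psi$, with $\chi$ and $A$ evaluated at that zero,
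$$W=\frac{\chi J(A)}{|S^{d-1}|}\,\frac{z}{|Az|^d}+o(|z|^{1-d}).$$
Since $\int_{S^{d-1}}|Az|^{-d}\dd z=|S^{d-1}|/|\det A|$, the flux out of a small ball tends to $\chi\theta(A)$. The divergence theorem now gives
\begin{equation}\label{stokes}
N':=\sum_{x:\,\psi(x)=0}\chi\,\theta(A)=F_I-\int_{S^d}\mathcal R\dd x.
\end{equation}

Next we bound $\mathcal R$ in the mean. Fix $x$ and condition on $Q(x)$, assuming $\psi\le r$ and $T\le2\tau^2$. We write matrices in an eigenbasis of $Q(x)$. Let $v,v'$ be unit tangent vectors. We have
$$\partial_vT=-2\sum_{j\notin I}y_j^{-3}\Big(Q(v)_{jj}-\frac1k\sum_{i\in I}Q(v)_{ii}\Big).$$
Its conditional $L^2$ norm is at most $CT^{3/2}$, so $|\nabla\chi|$ has conditional mean at most $C\tau$.

The derivative $\dot P=\partial_{v'}P$ has entries $\dot P_{ij}=\dot P_{ji}=Q(v')_{ij}/(\lambda_i-\lambda_j)$ for $i\in I$, $j\notin I$, and no others. Moreover,
$$(\nabla_{v'}A)(v)=\Pi\big(\dot PQ(v)+Q(v)\dot P\big)-\langle v,v'\rangle\Psi.$$
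For $i,i'\in I$, the $(i,i')$ entry of the matrix in parentheses is
$$\sum_{j\notin I}\Big(\frac{Q(v')_{ij}Q(v)_{ji'}}{\lambda_i-\lambda_j}+\frac{Q(v)_{ij}Q(v')_{ji'}}{\lambda_{i'}-\lambda_j}\Big).$$
The summands are conditionally independent, so by \eqref{sep} the conditional variance is at most $CT$. The conditional mean is $\langle v,v'\rangle\delta_{ii'}\sum_j(\lambda_i-\lambda_j)^{-1}$. Replacing $\lambda_i$ by $u$ changes it by at most $2\psi T$ and produces a scalar matrix, which $\Pi$ annihilates. Thus $|\nabla A|$ has conditional mean at most $C(\sqrt T+\psi T+\psi)\le C\tau$. By \eqref{div} and Lemma \ref{dom},
\begin{equation}\label{err}
\E|N'-F_I|\le C_L\tau\,\E\big[\psi^{1-d}\mathbf 1_{\{\psi\le r\}}\big]\le C_L\,r\tau\,\nu_I(1),
\end{equation}
after enlarging $C_L$.

Since $|S^d|\,\E|\det G|=2(2\pi)^{d/2}$, we have $\E F_I=2(2\pi)^{d/2}\beta_L\,\E[\chi\,\omega_r(\psi)]$. By Lemma \ref{dom} and dominated convergence this tends to $\beta_L\nu_I(\chi)$ as $r\to0$. As $N'$ does not depend on $r$, \eqref{err} shows that $\E N'=\beta_L\nu_I(\chi)$. Letting $L,\tau\to\infty$ proves (1) by monotone convergence.

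For (2), note that $N'\le N_I$ and $1-\chi\le T/\tau^2$. Hence
$$\E|N_I-N'|=\nu_I(1)-\beta_L\nu_I(\chi)\le(1-\beta_L)\nu_I(1)+\tau^{-2}\nu_I(T).$$
Lemma \ref{dom} also gives $\E|\widetilde F_I-F_I|\le\nu_I(1-\chi)\le\tau^{-2}\nu_I(T)$. Together with \eqref{err} this proves (2).
\end{proof}

\section{The average number of singular points}\label{sec:mean}
In this section we prove Theorems \ref{main1} and \ref{main2}. The case $k=1$ is trivial, so let $k\ge2$ and $I=\{1,\dots,k\}$.

\subsection{Proof of Theorem \ref{main2} (1)}
By Proposition \ref{rec} (1) and integration by parts, every polynomial $f$ in $u$ satisfies
\begin{equation}\label{moments}
\nu_I(f)=\gamma_k\int f\,\cL_{k-1}\cdots\cL_1h_1\dd u=\gamma_k\,\E\big[(\cL_1^*\cdots\cL_{k-1}^*f)(\lmin)\big].
\end{equation}
Take $f=1$ and use Proposition \ref{count} (1).\qed

\subsection{Proof of Theorem \ref{main2} (2)}
Substitute $u=-\sqrt{2n}-s/\kappa$. Since $\kappa^3=2\sqrt{2n}$,
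$$-\partial_u=\kappa\,\partial_s,\qquad2n-u^2=\kappa^2(-s-\kappa^{-4}s^2),\qquad-4u=\kappa^3(2+4\kappa^{-4}s).$$
Comparing \eqref{D} with \eqref{Dhat}, we see that $\kappa^{-p}D_p\to\widehat D_p$ coefficientwise, as operators in $s$ with polynomial coefficients of bounded degree. Hence $\kappa^{-j-1}\cL_j\to\widehat\cL_j$. Note that $\sum_{j=1}^{k-1}(j+1)=d$. By \eqref{moments} and Proposition \ref{edge} (1), every fixed polynomial $f$ in $s$ satisfies
$$\kappa^{-d}\nu_I(f)\to\gamma_k\,\E\big[(\widehat\cL_1^*\cdots\widehat\cL_{k-1}^*f)(\zeta)\big].$$
The choice $f=1$ gives $n^{-d/6}\E\sigma_{n,k}\to c_k$. The choices $f=s$ and $f=s^2$, together with Proposition \ref{rec} (2), give a bound for later use:
\begin{equation}\label{Tbound}
\nu_I(1)\le C\kappa^d,\qquad\nu_I(T)\le C\kappa^{d+2}.
\end{equation}

It remains to see that $c_k>0$. By Proposition \ref{edge} (2) there is $t$ with $\mathbb P\{\psi\le t/\kappa\}\ge\frac12$ for all $n\ge k$. By Lemma \ref{dom} this probability is at most $C(t/\kappa)^d\nu_I(1)$. So $\kappa^{-d}\nu_I(1)$ is bounded away from zero.\qed

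\subsection{Proof of Theorem \ref{main1}}
We have $\gamma_2=4$, and
$$\cL_1=\tfrac13(\partial_u^2+2n-1-u^2),\qquad\widehat\cL_1=\tfrac13(\partial_s^2-s).$$
Both parts are now the case $k=2$ of Theorem \ref{main2}.\qed

\begin{rem}
For $n=2$, symmetry gives $\E\lmin^2=\frac12\E\tr Q^2=\frac32$, and so $\E\sigma_2=2$, as it must be. For $n=4$, the value $\E\sigma_4=6-4/\sqrt3$ of \cite{BKL} corresponds to $\E\lmin^2=\frac52+\sqrt3$. For corank three, $\gamma_3=2\sqrt{3\pi}$ and $\cL_2^*1=-\frac23u$, so
$$\E\sigma_{n,3}=\frac{4\sqrt{3\pi}}9\,\E\big[\lmin(\lmin^2-2n+1)\big].$$
\end{rem}

\section{The law of large numbers}\label{sec:lln}
In this section we prove Theorem \ref{main3}. By Proposition \ref{count}, the task is to show that an integral over the sphere is concentrated.

\subsection{Averages of invariant functions}
Let $\cQ=(Q_1,\dots,Q_\ell)$ with $\ell\ge2$. A function $g(\cQ)$ is \emph{invariant} if it is unchanged when all the $Q_a$ are conjugated by the same orthogonal matrix. We write $\nabla_ag\in\Sym(n,\R)$ for its gradient in $Q_a$, and $g^{(q)}$ for the part of degree $q$ in its Hermite expansion. For background on these expansions see \cite{Ja}.

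\begin{lemma}\label{low}
Let $g$ be smooth, bounded and invariant. For $q\ge1$ and $n\ge n_0(q)$,
$$\E\big(g^{(q)}\big)^2\le\frac{C_q}n\sum_{a=1}^\ell\E\|\nabla_ag\|_*^2.$$
\end{lemma}
\begin{proof}
Let $t$ be the $q$-th derivative at $0$ of $v\mapsto\E g(\cQ+v)$. It is an invariant $q$-linear form, and $\E(g^{(q)})^2=\|t\|^2/q!$. Let $\cQ^1,\dots,\cQ^q$ be independent copies of $\cQ$, coupled with it by $\cQ=q^{-1/2}\sum_j\cQ^j$. Gaussian integration by parts gives, for every $q$-linear form $t'$,
\begin{equation}\label{pair}
\langle t,t'\rangle=q^{q/2}\,\E\big[g(\cQ)\,t'(\cQ^1,\dots,\cQ^q)\big].
\end{equation}

Fix labels $a_1,\dots,a_q\in\{1,\dots,\ell\}$. The corresponding component $t_a$ of $t$ is an $O(n)$-invariant tensor in $(\R^n)^{\otimes2q}$, symmetric in each of its $q$ pairs of indices. By the first fundamental theorem for $O(n)$ \cite[Section 5.3]{GW}, it is a linear combination of the tensors $t_\pi$. Here $\pi$ is a perfect matching of the $2q$ indices, and $t_\pi$ is the corresponding product of Kronecker deltas. We have $\|t_\pi\|^2=n^q$, and $0\le\langle t_\pi,t_{\pi'}\rangle\le n^{q-1}$ for $\pi\ne\pi'$. For large $n$ the eigenvalues of the Gram matrix are thus at least $n^q/2$, and so
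\begin{equation}\label{gram}
\|t_a\|^2\le2n^{-q}\sum_\pi\langle t_a,t_\pi\rangle^2.
\end{equation}

The value $t_\pi(Q^1_{a_1},\dots,Q^q_{a_q})$ is a product of traces in which each of these independent matrices occurs once. Write it as $\tr(Q^1_{a_1}H)$, where $H$ is a product of some of the other $q-1$ matrices times traces of products of the rest. For independent GOE matrices $X_1,\dots,X_j$, Proposition \ref{edge} (3) gives
$$\E\|X_1\cdots X_j\|^2\le(Cn)^j,\qquad\E(\tr X_1\cdots X_j)^2\le\E\|X_2\cdots X_j\|_F^2\le(Cn)^j.$$
By independence, $\E\|H\|^2\le(Cn)^{q-1}$. We integrate by parts in $Q^1_{a_1}$ in \eqref{pair} and obtain
$$\langle t_a,t_\pi\rangle^2=q^{q-1}\big(\E\tr(\nabla_{a_1}g\,H)\big)^2\le C_q\,n^{q-1}\,\E\|\nabla_{a_1}g\|_*^2.$$
Insert this in \eqref{gram} and sum over the labels.
\end{proof}

For $O\in O(\ell)$ let $O\cQ$ be the tuple with entries $\sum_bO_{ab}Q_b$.

\begin{lemma}\label{avg}
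Let $g=g_n$ be smooth invariant functions such that
$$|g|\le C,\qquad\sum_{a\ge2}\E\|\nabla_ag\|_F^2\le C,\qquad\sum_{a\ge1}\E\|\nabla_ag\|_*^2=o(n).$$
Then the variance of the Haar average $\int_{O(\ell)}g(O\cQ)\dd O$ tends to zero.
\end{lemma}
\begin{proof}
We may assume $\E g=0$. For a contraction $S$ of $\R^\ell$, let $U_S$ be its second quantization \cite[Chapter 4]{Ja}. It acts on the Hermite component of degree $q$ by the $q$-th tensor power of $S^T$, so its norm there is at most $\|S\|^q$. For orthogonal $O$ we have $U_Og(\cQ)=g(O\cQ)$. The variance in question equals $\int\langle g,U_Og\rangle\dd O$. By dominated convergence it suffices to show that $\langle g,U_Og\rangle\to0$ whenever $|O_{11}|<1$.

Take $S=\mathrm{diag}(1,s,\dots,s)$ with $0<s<1$. The self-adjoint operator $U_S$ multiplies a Hermite polynomial of degree $j$ in $Q_2,\dots,Q_\ell$ by $s^j$. Since $(1-s^j)^2\le j(1-s)$,
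$$\E(g-U_Sg)^2\le(1-s)\sum_{a\ge2}\E\|\nabla_ag\|_F^2\le C(1-s).$$
Also $U_SU_OU_S=U_{SOS}$. Therefore
$$|\langle g,U_Og\rangle|\le C\sqrt{1-s}+\sum_{q\ge1}\|SOS\|^q\,\E\big(g^{(q)}\big)^2.$$
We have $\|SOS\|<1$, because $S$ preserves length only on the first axis and $O$ moves that axis. By Lemma \ref{low} each term of the series tends to zero, and hence so does the series. Let $n\to\infty$ and then $s\to1$.
\end{proof}

\subsection{Proof of Theorem \ref{main3} (1)}
Let $k\ge2$ and $I=\{1,\dots,k\}$. Fix $L\ge1$ and $0<\epsilon\le1/(4L)$, and put $\tau=L\kappa$ and $r=\epsilon/\kappa$. Let $g(\cQ)$ be the value of $\chi\,\omega(\psi/r)J(A)$ at $x=(1,0,\dots,0)$. This function is smooth, bounded and invariant, and
$$F_I=\epsilon^{-d}\kappa^d\,|S^d|\int_{O(\ell)}g(O\cQ)\dd O.$$
We check the gradient conditions of Lemma \ref{avg}, with constants depending on $L$ and $\epsilon$.

For $a\ge2$, the function $g$ depends on $Q_a$ only through $\Pi Q_a$. So $\nabla_ag$ has rank at most $k$ and bounded norm.

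The gradient $\nabla_1g$ vanishes outside $\{\psi\le r,\ T\le2\tau^2\}$. On this set it has one term for each factor of $g$. We write them in an eigenbasis of $Q_1$.
\begin{itemize}
\item The gradient of $T$ is diagonal, with entries $-2y_j^{-3}$ for $j\notin I$ and $\frac2k\sum_jy_j^{-3}$ on $I$. Hence $\|\nabla_1\chi\|_*\le C\tau^{-2}T^{3/2}\le C\kappa$.
\item The gradient of $\omega(\psi/r)$ lies in $\cE_x$, so its nuclear norm is at most $C/r\le C\kappa$.
\item When $Q_1$ moves in a direction $H$, the covariant derivative of $\Pi Q_a$ is $\Pi(\dot PQ_a+Q_a\dot P)$, where $\dot P_{ij}=H_{ij}/(\lambda_i-\lambda_j)$ for $i\in I$, $j\notin I$. So $\nabla_1J(A)$ has entries only in the positions $(i,j)$ and $(j,i)$ of this kind, and its rank is at most $2k$. By \eqref{sep} these entries are bounded by $C|y_j|^{-1}\sum_{a\ge2}\sum_{i'\in I}|(Q_a)_{i'j}|$. Thus $\E[\|\nabla_1J(A)\|_*^2\mid Q_1]\le CT\le C\kappa^2$.
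\end{itemize}
Altogether $\sum_a\E\|\nabla_ag\|_*^2\le C\kappa^2=O(n^{1/3})$. Lemma \ref{avg} gives $\E|F_I-\E F_I|=o(\kappa^d)$. By Proposition \ref{count} (2) and \eqref{Tbound},
$$\limsup_{n\to\infty}\kappa^{-d}\,\E|\sigma_{n,k}-\E\sigma_{n,k}|\le C\big(1-\beta_L+C_LL\epsilon+L^{-2}\big),$$
where now $C$ depends only on $k$. Let $\epsilon\to0$ and then $L\to\infty$. The claim follows from Theorem \ref{main2} (2).\qed

\subsection{Proof of Theorem \ref{main3} (2)}
Here $k=d=2$, and we sum over all $n-1$ windows. We mark the window by a subscript. By \eqref{known} and Proposition \ref{count} (1), $\sum_I\nu_I(1)=n(n-1)$. By Proposition \ref{rec} (2), $\nu_I(T)\le n\,\nu_I(1)$. Take $\tau=L\sqrt n$ and $r=\epsilon/\sqrt n$, and put
$$\Xi(x)=\sum_I\omega(\psi_I/r)J(A_I).$$
Proposition \ref{count} (2), applied to the $\widetilde F_I$, gives
\begin{equation}\label{rho}
\E\Big|\rho_n-\frac n{\epsilon^2}\int_{S^2}\Xi\dd x\Big|\le n^2\big(1-\beta_L+C_LL\epsilon+2L^{-2}\big).
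\end{equation}

We claim that $\Var\Xi(x)=O(n)$ for fixed $L$ and $\epsilon$. Given $Q(x)$, the maps $A_I$ of disjoint windows are independent. So the conditional variance is $O(n)$. The conditional mean is $f\cdot\E J(G)$, where
$$f=\sum_i\omega\big(\delta_i/(\sqrt2\,r)\big),\qquad\delta_i=\lambda_{i+1}-\lambda_i.$$
The density \eqref{density} has the form $e^{-V}$ on a convex set, and the Hessian $\mathcal H$ of $V$ is positive definite. The Brascamp--Lieb inequality \cite[Theorem 4.1]{BL} then states that $\Var f\le\E\langle\mathcal H^{-1}\nabla f,\nabla f\rangle$. We have $\langle\mathcal Hv,v\rangle\ge\sum_i(v_{i+1}-v_i)^2/\delta_i^2$, and $f$ depends only on the gaps. Therefore
$$\Var f\le\E\sum_i\delta_i^2\Big(\frac{\partial f}{\partial\delta_i}\Big)^2\le n\sup_t\,t^2\omega'(t)^2.$$
This proves the claim.

It follows that the integral term in \eqref{rho} has standard deviation $O(n^{3/2})$. Divide by $n^2$ and let $n\to\infty$, then $\epsilon\to0$, then $L\to\infty$. We get $\E|\rho_n-\E\rho_n|=o(n^2)$.\qed

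\section{The volume of the strata}\label{sec:vol}
In this section we prove Theorem \ref{main4}. Put $q=\ell-\ell_k$ and
$$t(x)=-\frac{\lmin(Q(x))}{\sqrt{2n\ell}},\qquad Y=\{x\in S^{\ell-1}\mid\lmin(Q(x))\text{ has multiplicity }k\}.$$
By transversality, $Y$ is almost surely empty or a smooth semialgebraic manifold of dimension $q$. The map $x\mapsto(t(x),x)/\sqrt{1+t(x)^2}$ is a diffeomorphism from $Y$ onto $\sS^{(k)}_{\ell,n}$.

We first find the volume of $Y$. Let $V\subset\R^\ell$ be an independent uniformly distributed subspace of dimension $\ell_k$. The integral geometry formula \cite{Ho} says that
$$|Y|/|S^q|=\tfrac12\,\E_V\#(Y\cap V).$$
For each fixed $V$, the number $\#(Y\cap V)$ has the law of $\sigma_{n,k}$. By Jensen's inequality and Theorem \ref{main3} (1),
\begin{equation}\label{Y}
n^{-d/6}|Y|/|S^q|\to c_k/2\quad\text{in }L^1.
\end{equation}
Furthermore, $\sigma_{n,k}$ counts points of a finite real algebraic set in $\R^{\ell_k+1}$ defined by equations of degree at most $n$, for $n\ge2$. Milnor's bound \cite{Mi} gives $\sigma_{n,k}\le(2n)^{\ell_k+1}$. So $|Y|$ is almost surely bounded by a fixed polynomial in $n$.

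The Jacobian of the diffeomorphism is
$$\mathcal J=(1+t^2)^{-q/2}\Big(1+\frac{|\nabla_Yt|^2}{1+t^2}\Big)^{1/2}.$$
The function $t$ is convex and positively homogeneous on $\R^\ell$. It is Lipschitz with constant $K=\sum_a\|Q_a\|/\sqrt{2n\ell}$. By Proposition \ref{edge}, $t(x)\to\ell^{-1/2}$ in probability for each unit vector $x$, and $K\le2\sqrt\ell$ outside an event of exponentially small probability. Hence
$$\eta:=\max_{|x|=1}|t(x)-\ell^{-1/2}|\to0\quad\text{in probability}.$$
A subgradient $z$ of $t$ at a unit vector $x$ satisfies $|z|\le\ell^{-1/2}+\eta$ and $\langle z,x\rangle=t(x)\ge\ell^{-1/2}-\eta$. The gradient $\nabla_Yt$ is the projection of $z$ onto $T_xY\subset x^\perp$. So $|\nabla_Yt|^2\le4\eta\,\ell^{-1/2}$ as soon as $\eta\le\ell^{-1/2}$. This shows that
$$\sup_Y\Big|\mathcal J-\Big(\frac\ell{\ell+1}\Big)^{q/2}\Big|\to0\quad\text{in probability}.$$

Together with \eqref{Y}, this proves the limit of Theorem \ref{main4} in probability. For convergence in $L^1$, note that $\mathcal J\le1+K$. On the event $K\le2\sqrt\ell$, the normalized volumes are uniformly integrable by \eqref{Y}. The complementary event contributes $o(1)$ to the expectation, by the polynomial bound on $|Y|$ and Proposition \ref{edge} (3).\qed

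\end{document}
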